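\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}

\begin{document}

\title{Entanglement swapping for no-signalling boxes:\\
how many boxes must a coupler join?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short, Popescu and Gisin showed that no joint measurement (`coupler') on two
binary boxes can swap non-local correlations, and Short and Barrett extended
this to any number of boxes. Both results assume that every no-signalling state
is available. We determine how much of this assumption is needed. For links
made of two boxes, none of it is: swapping is impossible for every state space
and all ranges of inputs and outputs, provided the input and output of a box
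can be processed classically. For larger links, the assumption cannot be
restricted to states of bounded size. For every $k\geq2$ we construct a theory
which contains all no-signalling states of up to $k$ boxes, respects all
relabellings, and has a coupler on $k+1$ boxes that swaps Popescu-Rohrlich
correlations perfectly and with certainty. The number $k+1$ is the smallest
possible. The theory extends to one which produces every no-signalling
correlation, among any number of parties. Finally, if circuits of several boxes
also count as boxes, we show that the middle party needs two boxes on each
link, and that two can suffice.
\end{abstract}

\maketitle

\section{Introduction}

Measurements on entangled quantum systems violate Bell inequalities
\cite{bell,chsh}, but by less than relativity would permit. The
Clauser-Horne-Shimony-Holt (CHSH) expression is at most $2\sqrt2$ in quantum
theory \cite{cirelson}, whereas the no-signalling boxes of Popescu and Rohrlich
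(PR) reach 4 \cite{pr}. One suggested explanation is that stronger correlations
leave less room for joint measurements. Entanglement swapping is the natural
test of this idea, because it requires both.

Short, Popescu and Gisin \cite{spg} introduced `couplers' as joint measurements
for boxes. They proved that on two binary-input/binary-output boxes every
coupler reduces to ordinary wiring, so that PR correlations cannot be swapped
in this way. Barrett \cite{barrett} showed that all measurements in the theory
of no-signalling boxes (`box world') are separable, and Short and Barrett
\cite{sb} deduced that swapping and teleportation are impossible for any number
of boxes, with any inputs and outputs. Measurements on three boxes need not be
wirings \cite{sb,ewc}, but they too are separable. All of these results rest on
\emph{universality}, the requirement that a coupler give valid probabilities on
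every no-signalling state.

Several authors have since relaxed universality. Skrzypczyk, Brunner and
Popescu \cite{sbp} obtained probabilistic swapping by keeping only one of the
eight PR-states, which forbids some relabellings of a box. Barnum et al.\
\cite{bblw} gave conditions for teleportation in general probabilistic
theories. Weilenmann and Colbeck \cite{wc} turned swapping into the adaptive
CHSH game. They showed that no symmetric state space reaches the quantum score
with one pair of binary boxes per link, and raised the question of several
systems per link. Dmello, Ligthart and Gross \cite{dlg} constructed theories
with CHSH value 4 after swapping, using either a deformed qubit or particles
whose internal parts obey different composition rules, and Dmello and Gross
\cite{dg} classified the theories in which a CHSH value survives indefinitely.
Sengupta, Weilenmann and Colbeck \cite{swc} noted that the deformed qubit lacks
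some relabelling symmetries and some bipartite correlations, and showed that a
family of asymmetric box theories falls short of the quantum score.

Here we keep the freedom to relabel boxes, and ask what remains of the
no-swapping theorem without universality. We first strengthen the theorem of
\cite{spg} by removing both universality and the restriction to binary boxes.
We then find where the impossibility ends. If all states of up to $k$ boxes are
allowed, a coupler on $k+1$ boxes can swap PR correlations perfectly. In
particular, three boxes suffice with the entire two-box state space of
\cite{spg} left intact. To our knowledge this is the first theory with all
relabelling symmetries which beats quantum theory in the adaptive CHSH game.
The main work is to prove that no arrangement of these couplers, however large,
yields a negative probability.

Section \ref{sec:boxes} defines the boxes and theories that we use. Section
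\ref{sec:nogo} proves the impossibility result, and section \ref{sec:go}
constructs the larger couplers. Section \ref{sec:wiring} treats theories in
which several boxes can be sealed into one, and section \ref{sec:end}
concludes.

\section{Correlated no-signalling boxes}\label{sec:boxes}

\subsection{States and couplers}

A box accepts one input and returns one output, each from a finite range. We
call it \emph{binary} if both ranges are $\{0,1\}$. A no-signalling state of
several boxes is a distribution $P(\mbf b|\mbf y)$ whose sum over the output of
any one box is independent of that box's input. Fixing the inputs and outputs
of some boxes leaves a non-negative multiple of a no-signalling state of the
others, which we call a collapsed state. Every state of a single box is a
mixture of deterministic states. The standard PR-state of two binary boxes has
$P(ab|xy)=1/2$ whenever $a\oplus b=xy$.

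Couplers act linearly \cite{spg}. A coupler with result $r$, applied to the
boxes with inputs $\mbf y$ and outputs $\mbf b$, consumes them and gives
\begin{equation}\label{eq:coupler}
P'(\mbf a\,r|\mbf x)=\sum_{\mbf b\mbf y}\chi(r,\mbf b\mbf y)\,
P(\mbf a\mbf b|\mbf x\mbf y).
\end{equation}
We require $\sum_{r\mbf b\mbf y}\chi(r,\mbf b\mbf y)P(\mbf b|\mbf y)=1$ for all
no-signalling $P$, so that ignoring $r$ is the same as discarding the boxes. A
coupler is \emph{separable} if its coefficients can be chosen non-negative.

\subsection{Theories}

A theory is specified by a set of no-signalling states, called \emph{sources},
and a set of couplers. Single deterministic boxes are always sources. An
experiment starts from finitely many independent sources and makes a finite
sequence of the following steps, each of which may depend on random choices and
on earlier results.

\begin{enumerate}
\item[(i)] \textbf{Input}: Give an input to an unused box and record its
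output.

\item[(ii)] \textbf{Adapter}: Turn one unused box into a new box, possibly with
different ranges. On input $y$, the new box gives an input $x(y)$ to the old
one and converts its output $a$ into $b(y,a)$. Relabellings are the invertible
adapters.

\item[(iii)] \textbf{Coupler}: Apply a coupler of the theory to any distinct
unused boxes with the right ranges, in any order, and record its result.
\end{enumerate}

Equation (\ref{eq:coupler}) assigns a weight to each complete record of
results. By linearity these weights sum to one, do not depend on the timing of
independent steps, and do not allow signalling. The theory is \emph{consistent}
if they are non-negative in every experiment. Its states are then the
conditional states that experiments can prepare, and they are closed under
products, mixtures, permutations and relabellings. Consistency has to be proved
for experiments of all sizes, and related consistency problems are undecidable
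in general \cite{massar}.

We will use two further properties, which a theory may or may not have. It is
\emph{$k$-universal} if every no-signalling state of at most $k$ boxes is a
source. It is \emph{closed under wiring} if step (ii) is extended as follows:
any set of unused boxes may be sealed inside a new box, which responds to its
input by running a procedure of the theory on them. Without this extension the
parties can still use any wiring as a measurement, but each port of a coupler
takes a single, possibly adapted, box.

In a swapping experiment, Bob shares one state (a \emph{link}) with Alice and
an independent one with Charlie. He applies any procedure to his boxes and
announces the result. We say that he \emph{swaps non-locality} if, for some
result, Alice and Charlie can then violate a Bell inequality by local
measurements.

\section{Non-locality swapping I: Without universality}\label{sec:nogo}

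The candidate coupler of \cite{spg} was ruled out by closing the swapping
experiment into a loop. We will show that a loop rules out every candidate,
using only the link that Alice and Bob actually share. This requires a
description of the positive maps from one box to another. The
normalisation-preserving maps were described by Barrett \cite{barrett}, and
related maps are studied in \cite{jencova}. We need the unnormalised case, and
derive it directly.

\subsection{Maps between single boxes}

Let $\Lambda$ be a linear map which takes each state $p(a|x)$ of one box to a
non-negative multiple of a state of another. For fixed $b$ and $y$, the number
$(\Lambda p)(b|y)$ has the form $\sum_{ax}f(a,x)p(a|x)$. Its minimum over
deterministic states is $\sum_x\min_af(a,x)$, which is therefore non-negative.
Subtract $\min_af(a,x)$ from the coefficients for each $x$, and add the sum of
these minima to the coefficients for one fixed $x$. This leaves the value
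unchanged, so we may write
\begin{equation}
(\Lambda p)(b|y)=\sum_{ax}L_y(b,a,x)\,p(a|x),\qquad L_y\geq0 .
\end{equation}

Set $U_y(a,x)=\sum_bL_y(b,a,x)$. The normalisation
$\sum_{ax}U_y(a,x)p(a|x)$ of $\Lambda p$ is independent of $y$. Evaluating it
on deterministic states, and changing one output at a time, shows that
$U_y(a,x)-U_{y'}(a,x)$ is independent of $a$ and sums to zero over $x$. Hence,
with $h_y(x)=\min_aU_y(a,x)$, the non-negative quantities
\begin{equation}
g(a,x)=U_y(a,x)-h_y(x),\qquad h=\sum_xh_y(x)
\end{equation}
are both independent of $y$. Define $\kappa(b|y,a,x)=L_y(b,a,x)/U_y(a,x)$,
taking any probability distribution when the denominator vanishes. Then
\begin{equation}\label{eq:maps}
(\Lambda p)(b|y)=\sum_{ax}g(a,x)\,p(a|x)\,\kappa(b|y,a,x)
+\sum_{ax}h_y(x)\,p(a|x)\,\kappa(b|y,a,x).
\end{equation}

Each term of the first sum describes giving input $x$, obtaining output $a$,
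and preparing a fresh box in the state $\kappa(\cdot|\cdot,a,x)$. The second
sum vanishes if $h=0$. Otherwise it is $h$ times a mixture of adapters: on
input $y$, choose $x$ with probability $h_y(x)/h$ and process the output using
$\kappa$. Thus $\Lambda$ is a non-negative combination of operations that are
available in every theory.

\subsection{The impossibility of swapping}

Suppose that Alice holds one box, in a state $P(a\mbf b|x\mbf y)$ with any
number of Bob's boxes, and that Bob's share of the other link is one box.
Charlie may hold anything. Once his possible measurements are fixed, that link
gives a no-signalling distribution $Q(bc|yz)$. A fixed result of Bob's
procedure is described by a linear function $\chi$ of the state of his boxes,
and leaves Alice and Charlie with the unnormalised distribution
\begin{equation}
R(ac|xz)=\sum_{\mbf bb\,\mbf yy}\chi(\mbf bb,\mbf yy)\,
P(a\mbf b|x\mbf y)\,Q(bc|yz).
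\end{equation}

Write a Bell inequality in the form $w\cdot R\geq0$, where
$w\cdot R=\sum w(ac,xz)R(ac|xz)$ and $w$ is non-negative on all product states.
We use $w$ to define a map from Alice's box to Bob's single box:
\begin{equation}
(\Lambda p)(b|y)=\sum_{acxz}w(ac,xz)\,p(a|x)\,Q(bc|yz).
\end{equation}
For fixed $b$ and $y$, this is $w$ evaluated on the product of $p$ with a
collapsed state of Charlie's, so it is non-negative. Its sum over $b$ is
independent of $y$, because $Q$ is no-signalling. Hence $\Lambda$ has the form
(\ref{eq:maps}). Changing the order of summation gives
\begin{equation}\label{eq:loop}
w\cdot R=\chi\cdot\big[(\Lambda\otimes\mathrm{id})P\big].
\end{equation}

By (\ref{eq:maps}), the right-hand side is a non-negative combination of
weights from experiments of the following kind. Bob takes all the boxes of $P$,
including Alice's. He either adapts her box, or measures it and prepares a
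replacement. He then runs his procedure with this box in place of his share of
the link with Charlie. In a consistent theory all these weights are
non-negative, so $R$ satisfies every Bell inequality.

\result{1}{In any consistent theory, Bob cannot swap non-locality if Alice
holds a single box and his share of the link with Charlie is a single box. In
particular, links of two boxes can never be swapped, whatever the state space
and the ranges of inputs and outputs.}

This covers the ternary-input boxes asked about in \cite{spg}, with any noisy
or restricted state space. If the two single boxes are binary, relabellings are
the only adapters needed. Any other adapter between binary boxes uses the
response to at most one input, and can be replaced by a measurement followed by
a preparation. One binary pair per link is the case treated in \cite{wc}.

Result 1 also settles the many-copy problem when all sources and couplers
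involve at most two boxes. At every stage of an experiment, the conditional
state is then a mixture of products of single boxes and (adapted) original
pairs. Indeed, the only step that could spoil this is a coupler joining two
different pairs, and by Result 1 it leaves their other ends in a mixture of
products. In such a theory, local operations and classical communication never
create non-locality between parties who share no source, whatever the network
and the number of copies.

\section{Non-locality swapping II: Larger couplers}\label{sec:go}

In a consistent $k$-universal theory, a coupler on at most $k$ boxes is
non-negative on all their no-signalling states. It is therefore separable
(\cite{barrett}; Theorem 1 of \cite{sb}). A procedure built from such couplers
leaves Alice and Charlie with a mixture of products of collapsed states, and
cannot swap \cite{sb}. We now show that one more box is enough.

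\subsection{A family of couplers}

Consider $n+1$ binary boxes. We call box $0$ the \emph{hub} and boxes
$1,\ldots,n$ the \emph{leaves}, and write
$\bar b=b_1\oplus\cdots\oplus b_n$ and $\bar y=y_1\oplus\cdots\oplus y_n$.
Define a coupler with a one-bit result by
\begin{equation}\label{eq:chi}
\chi_n(r,\mbf b\mbf y)=\frac{1+2(-1)^{r\oplus b_0\oplus\bar b\oplus y_0\bar y}}
{2^{n+2}} .
\end{equation}
The sum over $r$ is $2^{-(n+1)}$, so it is correctly normalised. For three
boxes, with correlators
$E(\mbf y)=\sum_{\mbf b}(-1)^{b_0\oplus b_1\oplus b_2}P(\mbf b|\mbf y)$, it
gives
\begin{equation}
P'(r)=\frac12+\frac{(-1)^r}{8}\sum_{\mbf y}(-1)^{y_0(y_1\oplus y_2)}E(\mbf y).
\end{equation}

The case $n=1$ is the candidate rejected in \cite{spg}. For larger $n$, one of
its boxes has been spread over $n$ boxes by sharing its input and output as
parities, as in non-local computation \cite{lpsw}. This gives a Bell expression
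of the type introduced by Svetlichny \cite{svetlichny}. None of these couplers
is universal: the no-signalling state which is uniform subject to
$b_0\oplus\bar b=y_0\bar y$ gives $P'(1)=-1/2$. However, that state involves
all $n+1$ boxes.

\subsection{Teleportation and swapping}

Suppose first that the leaves are deterministic, with $b_i=xy_i\oplus a_i$ for
a common bit $x$, and let $a=a_1\oplus\cdots\oplus a_n$. Since
\begin{equation}
2^{-n}\sum_{y_1\ldots y_n}(-1)^{\bar b\oplus y_0\bar y}=(-1)^a\delta_{x,y_0},
\end{equation}
the coupler acts on a hub in the state $P(b_0|y_0)$ as
\begin{equation}\label{eq:det}
P'(r)=\frac12+\frac12\sum_{b_0}(-1)^{r\oplus a\oplus b_0}P(b_0|x)
=P(r\oplus a\,|\,x).
\end{equation}
In other words, it gives input $x$ to the hub and reports $r=b_0\oplus a$. By
linearity the same holds if the hub belongs to a larger state
$P(b_0\mbf c|y_0\mbf z)$.

Now let each leaf share a standard PR-state with a box of Alice's. She gives
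the same input $x$ to all $n$ of her boxes. Her outputs $a_i$ are uniformly
random, and the leaves collapse to the deterministic states just considered.
Her parity $a$ therefore satisfies
\begin{equation}\label{eq:teleport}
P'(a\,r\,\mbf c|x\,\mbf z)=\tfrac12P(a\oplus r,\mbf c\,|\,x,\mbf z).
\end{equation}
As timing is irrelevant, Bob may apply the coupler first and send $r$ to Alice.
She can later choose any $x$, and $a\oplus r$ will behave exactly as the output
of the hub would have done. An unknown binary box has thus been teleported, in
a form encoded in $n$ boxes.

If the hub shares a standard PR-state with Charlie, (\ref{eq:teleport}) says
that
\begin{equation}\label{eq:swap}
a\oplus r\oplus c=xz
\end{equation}
with certainty. For both values of $r$, Alice and Charlie obtain PR
correlations. This also wins the adaptive CHSH game \cite{wc} with certainty,
as $r$ just selects between a version of the CHSH game and its negation.

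The protocol can be repeated by teleporting each of the $n$ receiving boxes
again. With $L$ intermediate parties and links of $1,n,\ldots,n^L$ PR-states,
(\ref{eq:swap}) still holds, where $a$ is the parity of all of Alice's outputs
and $r$ is the parity of all the coupler results.

\subsection{Consistency}\label{sec:consistency}

Fix $k\geq2$. Take as sources all no-signalling states of at most $k$ boxes,
and as couplers $\chi_k$ together with all separable couplers. We will show
that this theory is consistent.

Fix an experiment and a complete record, so that the sequence of steps is
determined. Adapters can be absorbed into the sources. Separable couplers can
be expanded as non-negative sums over inputs and outputs. Every box that is not
attached to a copy of $\chi_k$ can then be removed by collapsing or
marginalising its source. The weight of the record is therefore a non-negative
combination of weights of \emph{networks}, in which a product of no-signalling
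sources has all its boxes attached to copies of $\chi_k$. As no source has more
than $k$ boxes,
\begin{equation}\label{eq:star}
\text{each source has at most $k$ leaves, and at most $k-1$ if it has a hub.}
\end{equation}
We now prove that every network satisfying (\ref{eq:star}) has non-negative
weights. We will not use any other bound on the size of its sources.

\begin{enumerate}
\item[(a)] \textbf{Any leaf can be singled out.} From (\ref{eq:chi}),
\begin{equation}\label{eq:reduce}
\chi_k(r,\mbf b\mbf y)=2^{1-k}\chi_1(r,\,b_0\bar b\;y_0\bar y).
\end{equation}
Choose any one leaf. For fixed inputs and outputs of the other leaves, $\bar y$
and $\bar b$ are relabellings of its input and output. So $\chi_k$ is
equivalent to giving random inputs to the other $k-1$ leaves, relabelling the
chosen leaf accordingly, and applying $\chi_1$ to it and the hub. The coupler
is the same whichever leaf is chosen, so in calculating a weight we may choose
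the leaves to suit the network.

\item[(b)] \textbf{The choice can avoid all cycles.} Form a graph whose
vertices are the sources. For each leaf, draw an edge from its source to the
source of its hub, and let $E_j$ be the set of $k$ edges belonging to coupler
$j$. Self-loops and pairs of parallel edges count as cycles. The \emph{rank} of
a set of edges is the number of vertices it touches minus its number of
connected components. Rado's theorem \cite{rado}, applied to the cycle matroid
of the graph, states that one can choose an edge from each $E_j$ without
forming a cycle if and only if $\bigcup_{j\in J}E_j$ has rank at least $|J|$
for every set $J$ of couplers.

To check this condition, consider one component of $\bigcup_{j\in J}E_j$. Each
$E_j$ is connected, so the component consists of all the edges of some $m$
couplers. Suppose it touches $v$ sources. These contain the $mk$ leaves of
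those couplers, and at least one of them contains a hub. By (\ref{eq:star}),
\begin{equation}
mk\leq vk-1,
\end{equation}
and so $v-1\geq m$. Summing over components gives rank at least $|J|$. We may
therefore choose one leaf of each coupler so that the chosen edges form a
forest.

\item[(c)] \textbf{Forests have non-negative weight.} Apply (a) with this
choice. Fixing the inputs and outputs of the other leaves collapses each source
separately. The weight becomes a non-negative combination of weights in which
independent no-signalling sources are joined by copies of $\chi_1$ along the
edges of a forest. If an edge remains, some vertex meets exactly one edge. That
source has just one box left, so it is a mixture of deterministic boxes. Now
$\chi_1$ is symmetric between its two boxes, and every deterministic binary box
has the form $b=xy\oplus a$. By (\ref{eq:det}), in each term of the mixture
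this copy of $\chi_1$ is an ordinary input to the box at the other end of the
edge. That input collapses the neighbouring source and removes the edge.
Induction on the number of edges shows that the weight is non-negative.
\end{enumerate}

\result{2}{For every $k\geq2$ there is a consistent $k$-universal theory in
which a coupler on $k+1$ binary boxes swaps PR correlations perfectly and with
certainty, along chains of any length. No consistent $k$-universal theory can
swap using only couplers on fewer boxes.}

On any $k$ boxes, this theory has exactly the states and measurements of box
world. The theorem of \cite{sb} therefore cannot be derived from universality
for any bounded number of boxes.

\subsection{General boxes and correlations}

Condition (\ref{eq:star}) places no limit on the number of hubs in a source. We
can use this freedom to teleport boxes with any ranges, and to include all
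multipartite correlations.

We first split a general box into binary pieces. We may suppose that it has at
least two inputs $x$, and that its output is a string of bits labelled by $i$.
Introduce a node $(x,i)$ for each input and each bit, and one piece for each
pair of nodes with different values of $x$. The input of a piece points to one
of its two nodes. A node is \emph{selected} if all its pieces point to it. Two
nodes with different $x$ cannot both be selected, so the selected nodes have a
common $x$ and disjoint sets of pieces. Give this $x$ to the original box, or
any fixed input if no node is selected. Let the outputs of the pieces be
uniformly random, subject to their parity at each selected node $(x,i)$ being
bit $i$ of the original output.

This is a linear map on states, and it preserves no-signalling. To see this,
sum over the output of one piece, which removes any constraint at its two
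nodes. Whether another node is selected does not depend on the input of this
piece. If one is selected, it fixes $x$. If none is, the original output is
summed over and the value of $x$ is irrelevant. No-signalling from boxes other
than the pieces is inherited from the original state. Moreover, the original
response to any input $x$ can be recovered, by selecting all the nodes $(x,i)$
and reading their parities.

Define a coupler for the general box by composing this map with one copy of
$\chi_k$ for each piece, with the piece as hub. When the leaves belong to fresh
PR-states, (\ref{eq:teleport}) shows that it teleports every piece, and hence
the box. Next, for \emph{any} no-signalling state $P$, let $\tilde P$ be the
state of the receiving boxes when every box of $P$ is teleported and all
results are $0$. The weights defining $\tilde P$ are non-negative by section
\ref{sec:consistency}, since after splitting $P$ contains only hubs. By
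(\ref{eq:teleport}), each result is $0$ with probability $1/2$, independently,
and parties sharing $\tilde P$ reproduce $P$ by local inputs and parities.

Add all these couplers and all the sources $\tilde P$ to the theory. To
calculate a weight, replace each $\tilde P$ by the network that defines it, and
absorb every splitting map into the source on which it acts. A source of at
most $k$ boxes, one of which is split, has at most $k-1$ leaves. The larger
sources have no leaves. Thus (\ref{eq:star}) still holds, and the enlarged
theory is consistent.

\result{3}{The theory of Result 2 has a consistent extension in which any box
can be teleported with certainty, in encoded form, and in which every
no-signalling correlation with finite ranges, among any number of parties, is
obtained by local measurements.}

\section{Non-locality swapping III: Closure under wiring}\label{sec:wiring}

\subsection{Three boxes are not enough}

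The protocol above escapes Result 1 because Alice holds several boxes. In a
theory closed under wiring she could seal them, together with her measurement
procedure, into one box. Result 1 then applies whatever she holds, and it also
applies with Alice and Charlie exchanged. In such a theory Bob therefore needs
at least two boxes on each link. In particular, the theories of section
\ref{sec:go} cannot be closed under wiring.

One might now expect closure under wiring to forbid swapping altogether. We
show that it does not, using boxes with quantum correlations. A Bell-basis
measurement is of no direct use here, as a coupler must depend only on
$P(\mbf b|\mbf y)$ and not on what is inside the boxes.

\subsection{A four-box coupler}

V\'ertesi and Brunner \cite{vb} found a real two-qutrit state $\rho$, equal to
its partial transpose, with measurements $M_{a|x}$ and $M'_{c|z}$ that violate
a Bell inequality:
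\begin{equation}\label{eq:vb}
\sum_{acxz}w(ac,xz)\tr\big[\rho\,(M_{a|x}\otimes M'_{c|z})\big]<0 .
\end{equation}
Embed each qutrit in two qubits. As $\rho$ is unchanged by transposing either
factor, we can write $\rho=\sum_{uv}\rho_{uv}\Sigma_u\otimes\Sigma_v$, where
the $\Sigma_u$ are the ten symmetric two-qubit Pauli operators. These are the
identity and the entries of the Mermin-Peres square \cite{mp},
\begin{equation}
\begin{array}{ccc} XI&IX&XX\\ IZ&ZI&ZZ\\ XZ&ZX&YY. \end{array}
\end{equation}
The entries on each line $\ell$ (a row or column) commute. Their product is
$\epsilon_\ell=-1$ for the last column, and $\epsilon_\ell=1$ otherwise.

Our links follow the arrangement used by Bowles et al.\ \cite{bowles} to
certify entanglement. Bob has two boxes $B_1$ and $B_2$ on Alice's side. Box
$B_1$ contains two four-dimensional systems, one sharing the state
$\ket\Phi=\frac12\sum_i\ket{ii}$ with Alice and the other sharing $\ket\Phi$
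with $B_2$. Alice measures $M_{a|x}$. The input of $B_2$ is an entry of the
square, which it measures. The input of $B_1$ is either a line or a further
symbol $*$. For a line, it measures the three entries on the system shared with
$B_2$, and returns three signs with product $\epsilon_\ell$. For $*$, it tests
whether its two systems are in the state $\ket\Phi$. Let $\sigma_{a|x}$ be the
unnormalised state of these two boxes given Alice's input and output. Define
$B_1'$, $B_2'$ and $\tau_{c|z}$ in the same way on Charlie's side, and set
\begin{equation}\label{eq:pi}
\pi=\sum_{acxz}w(ac,xz)\,\sigma_{a|x}\otimes\tau_{c|z}.
\end{equation}

The array $\pi$ has two properties. First, it gives zero weight to $B_1$ and
$B_2$ disagreeing on a common entry of the square, and likewise for $B_1'$ and
$B_2'$, since this holds for each term. Second, consider the linear function
\begin{equation}
K=\sum_{uv}\rho_{uv}\,\langle\Pi\,\Pi'N_uN'_v\rangle .
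\end{equation}
Here $\Pi$ indicates that $B_1$ passes the test $*$, $N_u=\pm1$ is the output
of $B_2$ on input $u$ (with $N_u=1$ for the identity), and primes refer to
Charlie's side. Passing the test leaves the system in $B_2$ in the unnormalised
state $M_{a|x}^T/64$, so $\langle\Pi N_u\rangle=\tr(M_{a|x}\Sigma_u)/64$ in
$\sigma_{a|x}$. Hence (\ref{eq:vb}) gives $K(\pi)<0$.

Let $\mathcal Q$ be the set of states of these four boxes obtainable from a
unit vector $\ket\psi$ and projective measurements, where the measurements of
different boxes commute. This set is compact and convex, and contains all
finite-dimensional quantum correlations \cite{fritz}. We claim that $K\geq0$
for every member of $\mathcal Q$ with the first property. The argument is the
standard one for the magic square \cite{cls}.

Regard $N_u$ and $\Pi$ as operators, and let $S_{\ell u}$ be the sign that
$B_1$ assigns to entry $u$ on input $\ell$. Agreement means that
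$N_u\ket\psi=S_{\ell u}\ket\psi$. For a line $\ell=\{t,u,v\}$ it follows that
\begin{equation}
N_tN_uN_v\ket\psi=S_{\ell v}S_{\ell u}S_{\ell t}\ket\psi
=\epsilon_\ell\ket\psi .
\end{equation}
Restrict to the space generated from $\ket\psi$ by all the measurement
operators. By agreement, it is already generated by the operators of the boxes
other than $B_2$. These commute with the $N_u$, so $N_tN_uN_v=\epsilon_\ell$ as
an operator identity, and the involutions on each line commute. Equating the
two expressions $N_{XZ}N_{ZX}$ and $-N_{XX}N_{ZZ}$ for $N_{YY}$ gives
\begin{equation}
(N_{XI}N_{IZ})(N_{IX}N_{ZI})=-(N_{XI}N_{IX})(N_{IZ}N_{ZI}).
\end{equation}
Thus $N_{IX}$ anticommutes with $N_{IZ}$. Reordering the commuting factors
shows in the same way that $N_{XI}$ anticommutes with $N_{ZI}$. Therefore
$\Sigma_u\mapsto N_u$ extends to a $*$-representation of the $4\times4$
matrices. The same holds for the $N'_v$, and the two representations commute.
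The operator $\sum_{uv}\rho_{uv}N_uN'_v$ is the image of $\rho$, so it is
positive. It commutes with the projector $\Pi\Pi'$, which proves that $K\geq0$.

It follows that $\pi$ lies outside the closed convex cone generated by
$\mathcal Q$. There is therefore a linear function $\chi$ which is negative on
$\pi$ and, after rescaling, lies between 0 and 1 on $\mathcal Q$. Let $\chi$
and $1-\chi$ be the two results of a coupler, and take as sources all
finite-dimensional quantum correlations.

This theory is consistent even when closed under wiring. Represent each box by
a quantum system with measurement operators $F_{b|y}$. For any four boxes with
the right ranges, the operator
\begin{equation}
\sum_{\mbf b\mbf y}\chi(\mbf b\mbf y)\,
F^{(1)}_{b_1|y_1}\otimes F^{(2)}_{b_2|y_2}\otimes
F^{(3)}_{b_3|y_3}\otimes F^{(4)}_{b_4|y_4}
\end{equation}
has all its expectation values in $[0,1]$, so the coupler is a quantum
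measurement. A sealed set of boxes is again a quantum system with one
measurement for each input. By induction, every weight is a quantum
probability.

Finally, let Bob apply the coupler to the two links above and obtain its first
result. Alice and Charlie are left with
$R(ac|xz)=\chi\cdot(\sigma_{a|x}\otimes\tau_{c|z})$, and (\ref{eq:pi}) gives
$w\cdot R=\chi\cdot\pi<0$.

\result{4}{In a consistent theory closed under wiring, Bob cannot swap
non-locality unless he holds at least two boxes on each link. There is such a
theory in which he swaps non-locality with exactly two on each link.}

\section{Conclusions}

For links of two boxes, the impossibility of swapping found in \cite{spg} does
not come from the strength of PR correlations. It holds for every state space,
and follows from the freedom to adapt a box and move it to another port of the
coupler.

For larger links, maximal non-locality is compatible with perfect swapping. A
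theory can agree with box world on any fixed number $k\geq2$ of boxes, produce
all no-signalling correlations, and respect all relabellings, while swapping PR
correlations with certainty using a coupler on $k+1$ boxes. The trade-off
between states and measurements restricts the joint states of the boxes that
enter a coupler, but it need not restrict the correlations seen in Bell
experiments.

Two questions remain. Our chains use links that grow with the length of the
chain, unlike the deformed qubits of \cite{dlg}, and we do not know whether a
fixed number of boxes per link can suffice. Also, our example that is closed
under wiring contains only quantum correlations, and its coupler is obtained by
a separation argument. It is open whether a theory that contains PR-states and
is closed under wiring can swap any non-locality.

\end{document}
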